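\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\QFA}{\mathrm{QFA}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Tradeoffs and Error Tolerance for\\ Strategyproof Regression with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner whose labels come from self-interested agents must give up accuracy to be strategyproof. Balkanski and Zhu showed that advice recovers part of this loss. For constant functions, their deterministic mechanism is $1+\gamma$ consistent and $1+4/\gamma$ robust, and they proved it optimal among deterministic mechanisms when the constants are bounded above.

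We determine the optimal tradeoff among all mechanisms, for every class of constant functions and every vector of agent weights. Over all instances, consistency $1+\gamma$ permits robustness exactly $1+1/\gamma$, for every $\gamma\in(0,1]$. On the real line, we also find the optimal approximation at every level of advice error, for deterministic and for randomized mechanisms. Moreover, every achievable dependence on the error is achieved by a random quantile of the agents' medians. Finally, we show that this fails for datasets of bounded size. With an odd number $m$ of labels per agent, the optimal robustness is $1+1/\gamma-\Theta(1/\sqrt m)$, whereas universally strategyproof mechanisms gain only $O(1/m)$.
\end{abstract}

\section{Introduction}

The people who label a training set often care about the model that is fitted to it. A branch manager who reports demand figures, for instance, has an interest in the resulting forecast. Strategyproof learning algorithms remove the incentive to distort such reports, but they cannot always return the best fit. Even for fitting a constant under the absolute loss, the best deterministic approximation ratio is $3$~\cite{DFP}.

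Balkanski and Zhu~\cite{BZ} proposed to give the learner untrusted advice about the best function. Their main result is a deterministic strategyproof mechanism, CFA, for any class of constant functions. For $\gamma\in(0,2]$, its ratio is $1+\gamma$ when the advice is correct (consistency) and $1+4/\gamma$ always (robustness). When the advice has error $\eta$, they bound the ratio by $\min\{1+\gamma+\eta,\,1+4/\gamma\}$. Their matching lower bound on the tradeoff covers deterministic mechanisms, rational $\gamma$, and constants in a half-line $(-\infty,T]$. This leaves open the class of all constants, the power of randomization, and the right dependence on $\eta$. We settle these three questions.

\paragraph{The model.} Each of $n$ agents privately holds a multiset of labels from a set $\Y\subseteq\R$. A mechanism sees the reported labels and an advice $\tilde a\in\Y$, and selects a constant in $\Y$. An agent wants this constant to be close on average to its own labels. The learner wants it to be close on average to all labels. The error $\eta$ is the distance from $\tilde a$ to the nearest optimal constant, divided by the optimal risk. Section~\ref{sec:prelim} gives the definitions.

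\paragraph{Our results.} We begin with the exact tradeoff (Section~\ref{sec:tradeoff}).

\begin{theorem*}
Let $\Y\subseteq\R$ have at least two elements and let $1\le\alpha\le\beta<\infty$. A strategyproof mechanism that is $\alpha$ consistent and $\beta$ robust exists if and only if $(\alpha-1)(\beta-1)\ge1$. A deterministic one exists if and only if $(\alpha-1)(\beta-1)\ge4$.
\end{theorem*}

We also give the exact tradeoff for each fixed vector of agent weights, and so for each $n$. The mechanisms are universally strategyproof, while the lower bounds assume only strategyproofness in expectation. The lower bounds persist if the advice predicts the entire dataset, and the theorem extends to homogeneous linear functions.

Consistency and robustness are only the two ends of the curve that bounds the ratio in terms of $\eta$. Our second result concerns the whole curve (Section~\ref{sec:error}).

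\begin{theorem*}
Let $\Y=\R$. The optimal deterministic error curves are
\[H_\gamma(\eta)=1+\max\Big\{\gamma,\ \min\Big\{\frac{2\eta}{2+\gamma},\frac4\gamma\Big\}\Big\},\qquad\gamma\in(0,2].\]
For $\gamma\in(0,1]$, the best ratio that a $1+\gamma$ consistent randomized mechanism with finite robustness can guarantee up to error $\eta>0$ is $\min_{0<\gamma'\le\gamma}G_{\gamma'}(\eta)$, where $G_\gamma$ is given by~\eqref{eq:G}. Every error curve achieved by a strategyproof mechanism is also achieved by one of the quantile mechanisms of Section~\ref{sec:qfa}.
\end{theorem*}

These guarantees range over datasets of all sizes. When the size is bounded, it pays to elicit how strongly the agents disagree (Section~\ref{sec:finite}).

\begin{theorem*}
Let $\Y=\R$, fix $\gamma\in(0,1]$, and suppose that each agent has $m$ labels, with $m$ large and odd. The optimal robustness at consistency $1+\gamma$ is $1+1/\gamma-\Theta(1/\sqrt m)$. For universally strategyproof mechanisms it is at least $1+1/\gamma-O(1/m)$.
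\end{theorem*}

We do not determine the constant in this last rate, and we do not treat even $m$ there. Table~\ref{tab} compares the results.

\begin{table}[h]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|}\hline
At consistency $1+\gamma$ & Balkanski and Zhu~\cite{BZ} & This paper\\\hline\hline
Robustness, det. & $1+4/\gamma$, tight on half-lines & tight for every $\Y$\\\hline
Robustness, rand. & $1+1/\gamma$ for two labelings & $1+1/\gamma$, tight for every $\Y$\\\hline
Error curve, det. & $\min\{1+\gamma+\eta,\,1+4/\gamma\}$ & $H_\gamma$, optimal on $\R$\\\hline
Error curve, rand. & none & $G_\gamma$, optimal on $\R$\\\hline
\end{tabular}
\caption{Deterministic results are for $\gamma\in(0,2]$ and randomized results for $\gamma\in(0,1]$.}\label{tab}
\end{table}

\paragraph{Related work.} Without advice, the problem was introduced by Dekel, Fischer and Procaccia~\cite{DFP}, and randomized mechanisms were first studied in~\cite{PT,LWZ}. Babaioff, Feldman and Tennenholtz~\cite{BFT} obtained a tight randomized ratio of $2$ on tree metrics. On a line, their mechanism returns a random quantile of the agents' medians. Our mechanism builds on this idea, and the ratio $2$ at $\gamma=1$ is not new. Meir, Procaccia and Rosenschein~\cite{MPR} proved the tight ratios $3$ and $2$ for two labelings, and our hard instances follow theirs in using nearly indifferent agents. For two labelings, Balkanski and Zhu~\cite{BZ} already achieve the pair $(1+\gamma,1+1/\gamma)$, without a matching lower bound.

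Our quantile mechanisms are lotteries over Moulin's generalized medians~\cite{Moulin}, as studied by Ehlers, Peters and Storcken~\cite{EPS}. One of our lemmas shows that only medians matter in the limit of large datasets. It is in the spirit of Hylland's theorem~\cite{Hylland} and of the deterministic characterization of Yan and Chen~\cite{YC}. We treat outputs that all agents dislike as burnt money~\cite{HR}, and use Myerson's payment inequalities~\cite{Myerson}. Huang et al.~\cite{Huang} recently separated universal strategyproofness from strategyproofness in expectation for least squares with one label per agent. All proofs below are self-contained.

\section{Preliminaries}\label{sec:prelim}

Fix $\Y\subseteq\R$ with $|\Y|\ge2$. Agent $i\in[n]$ has a nonempty multiset $S_i$ of labels in $\Y$, and $S=\uplus_iS_i$. The sizes are public, and $w_i=|S_i|/|S|$ is the \emph{weight} of agent $i$. The personal and global risks of a constant $a$ are
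\[R_i(a)=\frac1{|S_i|}\sum_{y\in S_i}|a-y|,\qquad R(a)=\sum_iw_iR_i(a).\]
They are minimized by the medians of $S_i$ and of $S$, and we write $\OPT=\min_aR(a)$. The risk of a random output is its expected risk. For $C\subseteq[n]$, let $\bar C$ be its complement and $w(C)$ its total weight. We call $C$ \emph{proper} if $C,\bar C\neq\emptyset$, and then set $x(C)=w(C)/w(\bar C)$.

\paragraph{Strategyproofness.} A mechanism is \emph{strategyproof} if no agent can lower its expected risk by misreporting its labels, whatever the advice and the other reports. It is \emph{universally strategyproof} if it is a lottery, independent of the reports, over deterministic strategyproof mechanisms. Mechanisms may depend on the sizes $|S_i|$.

\paragraph{Guarantees with advice.} A mechanism is $\beta$ \emph{robust} if its risk is always at most $\beta\cdot\OPT$. It is $\alpha$ \emph{consistent} if its risk is at most $\alpha\cdot\OPT$ whenever $\tilde a$ minimizes $R$. As in~\cite{BZ}, the error is $\eta=|\tilde a-a^*|/\OPT$, where $a^*$ is the minimizer of $R$ nearest to $\tilde a$. An \emph{error curve} is a bounded, continuous, nondecreasing function $g:[0,\infty)\to[1,\infty)$. A mechanism \emph{achieves} $g$ if its risk is at most $g(\eta)\OPT$, and is zero when $\OPT=0$. A guarantee \emph{for weights $w$} is one that holds on all instances with these weights, of any size.

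\paragraph{Thresholds.} Consider $t\in\R$ that is neither a label nor the advice. Its \emph{far side} is the side that does not contain $\tilde a$. Let $s_t$ be the fraction of $S$ on the far side, and $q_t$ the probability that the output is there. The distance between two points is the measure of the thresholds separating them. Hence $\OPT=\int\min\{s_t,1-s_t\}\,dt$, and the risk of the mechanism is
\begin{equation}\label{eq:risk}
\int\big(q_t(1-s_t)+(1-q_t)s_t\big)\,dt=\OPT+\int e_t\,dt,\qquad
e_t=\begin{cases}q_t(1-2s_t)&t\notin W,\\(1-q_t)(2s_t-1)&t\in W,\end{cases}
\end{equation}
where $W=\{t:s_t>1/2\}$. The set $W$ consists of the thresholds between $\tilde a$ and $a^*$, so its length is $\eta\cdot\OPT$.

Let $b_i\in\Y$ be the median of $S_i$ nearest to $\tilde a$. Let $C_t$ be the set of agents with $b_i$ on the far side of $t$, and $p_t=w(C_t)$. We have $i\in C_t$ exactly when more than half of $S_i$ is on the far side. Therefore
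\begin{equation}\label{eq:half}
s_t\ge p_t/2\qquad\text{and}\qquad1-s_t\ge(1-p_t)/2.
\end{equation}

\paragraph{Types.} The \emph{type} of an agent is the empirical distribution of its labels, which we list in increasing order. In lower bounds we fix integers $k_i$ proportional to $w_i$ and take $|S_i|=k_im$. Every agent can then hold any type whose probabilities are multiples of $1/m$. Part (a) below is standard; see~\cite{LSWZ}.

\begin{observation}\label{obs}
Consider a strategyproof mechanism with finite robustness.
(a) A group of agents with a common type cannot lower its risk by a joint misreport.
(b) If all agents have the same type, with unique median $z$, then the output is $z$.
\end{observation}
\begin{proof}
For (a), return the members to the truth one at a time. No step increases their common risk. For (b), the agents can obtain $z$ by reporting only the label $z$, since then $\OPT=0$. Now apply (a).
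\end{proof}

\section{The optimal consistency-robustness tradeoff}\label{sec:tradeoff}

This section proves the following theorem. Section~\ref{sec:qfa} gives the mechanism, Section~\ref{sec:lb} the lower bounds, and Section~\ref{sec:lin} the extension to linear functions.

\begin{theorem}\label{thm:main}
Fix $\Y$, weights $w$, and $1\le\alpha\le\beta<\infty$. A strategyproof, $\alpha$ consistent and $\beta$ robust mechanism
\begin{enumerate}
\item[(a)] exists for weights $w$ if and only if $(\alpha-1)x(C)+(\beta-1)/x(C)\ge2$ for all proper $C$;
\item[(b)] exists for weights $w$ and can be deterministic if and only if $\max\{(\alpha-1)x(C),\,(\beta-1)/x(C)\}\ge2$ for all proper $C$;
\item[(c)] exists for $n$ agents with $m$ labels each, $m$ odd, and can be deterministic if and only if $\max\{(\alpha+1)k,\,(\beta+1)(n-k)\}\ge\frac{2mn}{m+1}$ for $k=1,\dots,n-1$.
\end{enumerate}
\end{theorem}

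Already for equal weights, the values $x(C)$ become dense in $(0,\infty)$ as $n$ varies. Minimizing the expressions in (a) and (b) over $x$ gives our first main result.

\begin{corollary}\label{cor:main}
Over all instances, $(\alpha,\beta)$ is achievable if and only if $(\alpha-1)(\beta-1)\ge1$, and deterministically if and only if $(\alpha-1)(\beta-1)\ge4$.
\end{corollary}

With $\Y=\{0,1\}$, this also shows that both mechanisms of~\cite{BZ} for two labelings have optimal tradeoffs.

\subsection{The Quantile Fit with Advice mechanism}\label{sec:qfa}

\paragraph{Description of the mechanism.} Call $\phi:2^{[n]}\to[0,1]$ \emph{admissible} if it is nondecreasing, $\phi(\emptyset)=0$, $\phi([n])=1$, and $\phi(C)+\phi(\bar C)\le1$ for all $C$. The value $\phi(C)$ will be the probability that $C$ pulls the output away from the advice. The mechanism $\QFA_\phi$ works as follows.
\begin{enumerate}
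\item Compute the medians $b_i$ and draw $U$ uniformly from $(0,1)$.
\item If some $b_j>\tilde a$ has $\phi(\{i:b_i\ge b_j\})>U$, return the largest such $b_j$.
\item If some $b_j<\tilde a$ has $\phi(\{i:b_i\le b_j\})>1-U$, return the smallest such $b_j$.
\item Otherwise return $\tilde a$.
\end{enumerate}
By admissibility, the conditions of steps 2 and 3 never hold together. So the output is on the far side of $t>\tilde a$ exactly when $\phi(C_t)>U$, and on the far side of $t<\tilde a$ exactly when $\phi(C_t)>1-U$. In particular, $q_t=\phi(C_t)$.

\paragraph{The analysis of the mechanism.}

\begin{lemma}
$\QFA_\phi$ is universally strategyproof.
\end{lemma}
\begin{proof}
Fix $U$. The risk of agent $i$ is the integral over $t$ of the fraction of $S_i$ that $t$ separates from the output. The side of the output depends on $i$'s report only through whether $i\in C_t$, and joining $C_t$ can only move it to the far side. A truthful agent joins exactly when most of its labels are on that side. So truth minimizes the integrand at every threshold.
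\end{proof}

If $C_t$ is not proper, then $e_t=0$. Otherwise, with $x_t=x(C_t)$, \eqref{eq:half} gives
\begin{equation}\label{eq:excess}
e_t\le\frac{2\phi(C_t)}{x_t}\,s_t\quad(t\notin W),\qquad
e_t\le(1-\phi(C_t))\,p_t\le2x_t(1-\phi(C_t))(1-s_t)\quad(t\in W).
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
For (a), let $\phi(C)=\max\{0,1-\frac{\beta-1}{2x(C)}\}$ on proper sets. The hypothesis gives $\phi(C)\le(\alpha-1)x(C)/2$. Since $\alpha\le\beta$, we get $\phi(\bar C)=\max\{0,1-(\beta-1)x(C)/2\}\le1-\phi(C)$, so $\phi$ is admissible. By~\eqref{eq:excess},
\begin{equation}\label{eq:goal}
e_t\le(\alpha-1)s_t\quad(t\notin W),\qquad e_t\le(\beta-1)(1-s_t)\quad(t\in W).
\end{equation}
Integrating proves robustness. It also proves consistency, since $W$ is empty when the advice is correct.

Let $\kappa=\frac12$ in (b) and $\kappa=\frac{m+1}{2m}$ in (c). In both cases the condition says that, for every proper $C$ and $p=w(C)$,
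\begin{equation}\label{eq:det}
(\alpha+1)\kappa p\ge1\qquad\text{or}\qquad(\beta+1)\kappa(1-p)\ge1.
\end{equation}
Set $\phi(C)=1$ if the second inequality fails, and $\phi(C)=0$ otherwise. If a proper $C$ has $\phi(C)=1$, then $(\beta+1)\kappa p\ge(\alpha+1)\kappa p\ge1$, so $\phi(\bar C)=0$. Thus $\phi$ is admissible, and $\QFA_\phi$ is deterministic. For proper $C_t$, if $\phi(C_t)=1$ then $s_t\ge\kappa p_t\ge\frac1{\alpha+1}$. If $\phi(C_t)=0$ then $1-s_t\ge\kappa(1-p_t)\ge\frac1{\beta+1}$. In either case~\eqref{eq:goal} holds.
\end{proof}

\subsection{Lower bounds on the tradeoff}\label{sec:lb}

After an affine change of coordinates, $0,1\in\Y$. Fix the advice $0$, an odd $m$, and a proper set $C$ of weight $p$. Fix also a strategyproof mechanism that is $\alpha$ consistent and $\beta$ robust. For $u,v\in\{\frac1m,\frac3m,\dots,1\}$, let $S(u,v)$ be the following instance with labels in $\{0,1\}$. Agents in $\bar C$ have a fraction $\frac{1+u}2$ of zeros, and agents in $C$ have a fraction $\frac{1+v}2$ of ones.

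\paragraph{Deterministic mechanisms.}

\begin{lemma}\label{lem:det}
Suppose that the mechanism is deterministic. Let the agents of $\bar C$ share a type with unique median $l$, and those of $C$ a type with unique median $r>l$. Then the output is a point $F(l,r)\in[l,r]$ that depends only on $l$ and $r$. For $y=F(l,r)$, we have $F(y,r)=y$ if $y<r$, and $F(l,y)=y$ if $y>l$.
\end{lemma}
\begin{proof}
We use Observation~\ref{obs}. The group $\bar C$ can obtain $r$ by copying the type of $C$, so the output is at most $r$. Likewise it is at least $l$. All types with unique median $r$ rank $[l,r]$ in the same strict order. If two of them gave $C$ different outputs, one would gain by imitating the other. The same holds for $\bar C$. For the last claim, the group with median $y$ can obtain $y$ by reporting its earlier type.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}(b) and (c)]
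Suppose that~\eqref{eq:det} fails for $\kappa=\frac{m+1}{2m}$. In $S(1,\frac1m)$ the fraction of ones is $\kappa p<\frac12$. So the advice is correct, and the output $1$ would have ratio $\frac1{\kappa p}-1>\alpha$. Hence $y=F(0,1)<1$. Now give each agent of $\bar C$ a fraction $\kappa$ of labels at $y$, and put all other labels at $1$. The output is $F(y,1)=y$, with ratio $\frac1{\kappa(1-p)}-1>\beta$. This contradiction proves (c), and $m\to\infty$ gives (b).
\end{proof}

\paragraph{Randomized mechanisms.} Let $Y$ be the output on $S(u,v)$ and $\hat Y$ its projection onto $[0,1]$. Put $q(u,v)=\E\hat Y$ and $\tau(u,v)=\E|Y-\hat Y|$. A type with a fraction $s$ of ones has risk
\begin{equation}\label{eq:binary}
s+(1-2s)q+\tau.
\end{equation}
Thus $\tau$ acts as a payment, and it could be used to elicit $u$ and $v$. The obstacle is that both groups must make the same payment. Observation~\ref{obs} gives, for all $u,u',v,v'$,
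\begin{align}
\tau(u,v)+u\,q(u,v)&\le\min\{u,\ \tau(u',v)+u\,q(u',v)\},\label{eq:icu}\\
\tau(u,v)-v\,q(u,v)&\le\min\{0,\ \tau(u,v')-v\,q(u,v')\}.\label{eq:icv}
\end{align}
The first term of each minimum comes from copying the other group. The system is symmetric under exchanging $u$ with $v$ and $q$ with $1-q$.

\begin{lemma}\label{lem:burn}
Let $q\in[0,1]$ and $\tau\ge0$ satisfy \eqref{eq:icu} and \eqref{eq:icv} on a product of two sets of positive numbers. Suppose that the second set contains $v_0<\dots<v_K$, with $v_0\le h$ and $h_j=v_{j+1}-v_j\le h$. Then $q(u,v_K)-q(u',v_K)\le2h/u$ for all $u,u'$.
\end{lemma}
\begin{proof}
Let $V(u,v)=vq(u,v)-\tau(u,v)$, which lies in $[0,v]$ by~\eqref{eq:icv}. Let $\delta_j=q(u,v_j)-q(u',v_j)$ and $E_j=V(u,v_j)-V(u',v_j)$. Then $E_0\le h$, and \eqref{eq:icu} gives $E_j\ge(u+v_j)\delta_j$. By~\eqref{eq:icv},
\[h_j\,q(u,v_j)\le V(u,v_{j+1})-V(u,v_j)\le h_j\,q(u,v_{j+1}),\]
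and similarly for $u'$. So the numbers $\Delta_j=q(u,v_{j+1})-q(u,v_j)$ are nonnegative, their sum is at most $1$, and
\[E_{j+1}\le E_j+h_j(\delta_j+\Delta_j)\le\frac{u+v_{j+1}}{u+v_j}E_j+h\Delta_j.\]
Dividing by $u+v_{j+1}$ and summing gives $\delta_K\le E_K/(u+v_K)\le h/u+h/u$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}(a)]
Take $\delta\in\{\frac1m,\frac3m,\dots,1\}$ such that $P=p(1+\delta)$ and $Q=(1-p)(1+\delta)$ are less than $1$. Lemma~\ref{lem:burn} with $h=2/m$ gives $q(\delta,1)-q(1,1)\le\frac4{m\delta}$. Its mirror image gives $q(1,1)-q(1,\delta)\le\frac4{m\delta}$.

In $S(1,\delta)$ the fraction of ones is $P/2$, so the advice is correct. In $S(\delta,1)$ the fraction of zeros is $Q/2$. By~\eqref{eq:binary}, consistency and robustness require
\[q(1,\delta)\le\frac{(\alpha-1)P}{2(1-P)},\qquad1-q(\delta,1)\le\frac{(\beta-1)Q}{2(1-Q)}.\]
Adding the four inequalities yields
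\begin{equation}\label{eq:lb}
(\alpha-1)\frac P{1-P}+(\beta-1)\frac Q{1-Q}\ge2-\frac{16}{m\delta}.
\end{equation}
Choose $\delta=\Theta(1/\sqrt m)$ and let $m\to\infty$.
\end{proof}

For each $C$ and $m$, both arguments keep the advice fixed and use consistency on a single instance. They therefore also apply when the advice is a predicted dataset and consistency is required only if it is exactly right.

\subsection{Homogeneous linear functions}\label{sec:lin}

\begin{corollary}
Corollary~\ref{cor:main} also holds for fitting a function $z\mapsto az$, $a\in\R$, to points $(z,y)$ with public $z$ and private $y$, under the absolute loss.
\end{corollary}
\begin{proof}
As in~\cite{DFP,BZ}, view $(z,y)$ as the label $y/z$ with weight $|z|$. The sufficiency proofs of (a) and (b) apply unchanged to weighted labels. Points with $z=0$ add a nonnegative constant to each risk, which preserves incentives and cannot increase ratios. For the lower bounds, take every $z=1$.
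\end{proof}

\section{Optimal dependence on the advice error}\label{sec:error}

In this section $\Y=\R$, although the upper bounds hold for every $\Y$.

\subsection{Deterministic mechanisms}

\begin{theorem}
For each $\gamma\in(0,2]$, a deterministic strategyproof mechanism achieves $H_\gamma$. If a deterministic strategyproof mechanism achieves an error curve $g$, then $g\ge H_\gamma$ everywhere, for $\gamma=\min\{g(0)-1,2\}$.
\end{theorem}
\begin{proof}
Let $\phi(C)=1$ if $w(C)>\frac2{2+\gamma}$, and $\phi(C)=0$ otherwise. Then $\QFA_\phi$ is CFA up to tie-breaking. Let $y$ be its output. Only thresholds between $y$ and $a^*$ can have $e_t\ne0$.

Suppose that $y$ lies between $\tilde a$ and $a^*$, endpoints included. Then these thresholds are in $W$ and have $p_t\le\frac2{2+\gamma}$. By~\eqref{eq:excess}, $e_t\le\min\{\frac2{2+\gamma},\frac4\gamma(1-s_t)\}$, so the ratio is at most $1+\min\{\frac{2\eta}{2+\gamma},\frac4\gamma\}$. Otherwise, agents of total weight above $\frac2{2+\gamma}$ have their medians at $y$ or beyond it, as seen from both $\tilde a$ and $a^*$. Each threshold between $y$ and $a^*$ then has a fraction at least $\frac1{2+\gamma}$ of the labels on the side of $y$. So $e_t\le\gamma\min\{s_t,1-s_t\}$, and the ratio is at most $1+\gamma$.

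For the lower bound, note that $\gamma>0$ by Corollary~\ref{cor:main}. Since $H_2\equiv3$, we may assume $\gamma<2$. Take $C$ of weight $p<\frac2{2+\gamma}$. Take an odd $m\ge3$ so large that $\kappa=\frac{m+1}{2m}$ satisfies $(2+\gamma)\kappa p<1$ and $\kappa(1-p)<\frac12$. If $y=F(0,1)$ were positive, Lemma~\ref{lem:det} would give $F(0,y)=y$. This violates consistency on $S(1,\frac1m)$ scaled by $y$. So $F(0,1)=0$.

Now start from $S(\frac1m,1)$ and move one label of each agent of $C$ to $1+z$, where $z\ge0$. The output is still $0$, and the unique optimum is $1$. Moreover $1/\eta=\OPT=\kappa(1-p)+pz/m$, and the ratio is $1+(1-2\kappa(1-p))\eta$. Varying $z$ and letting $m\to\infty$ gives $g(\eta)\ge1+p\min\{\eta,\frac2{1-p}\}$. Finally let $p\to\frac2{2+\gamma}$ and use $g\ge g(0)$.
\end{proof}

\subsection{Randomized mechanisms}

For $\gamma\in(0,1]$, let $x_\gamma=\sqrt{2+2/\gamma}-1$, which lies in $[1,1/\gamma]$. Define
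\begin{equation}\label{eq:G}
G_\gamma(\eta)=\begin{cases}
1+\gamma+(1-\gamma x_\gamma)\,\eta&\text{if }\eta\le2+2x_\gamma,\\
\eta-1-\frac\gamma4(\eta-2)^2&\text{if }2+2x_\gamma\le\eta\le2+2/\gamma,\\
1+1/\gamma&\text{if }\eta\ge2+2/\gamma.
\end{cases}
\end{equation}
Let $\theta(x)=\frac{2(1+x)}{1+x^2}$. Note that $\theta(x_\gamma)\le2$, and that $\theta(x_\gamma)\to0$ as $\gamma\to0$.

\begin{theorem}\label{thm:G}
For each $\gamma\in(0,1]$, a universally strategyproof mechanism achieves $G_\gamma$. Conversely, suppose that a strategyproof mechanism achieves an error curve $g$ with $g(0)\le1+\gamma$. Then
\begin{enumerate}
\item[(a)] $g(\eta)\ge G_\gamma(\eta)$ for all $\eta\ge\theta(x_\gamma)$;
\item[(b)] for each $\eta\in(0,\theta(x_\gamma))$ there is $\gamma'\in(0,\gamma)$, independent of $g$, with $g(\eta)\ge G_{\gamma'}(\eta)$;
\item[(c)] if $g\le G_\gamma$ everywhere, then $g=G_\gamma$.
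\end{enumerate}
\end{theorem}

The lower bound uses the following reduction, which we prove in Appendix~\ref{app:A}.

\begin{theorem}\label{thm:dom}
If a strategyproof mechanism achieves an error curve $g$ for weights $w$, then so does $\QFA_\phi$ for some admissible $\phi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
Let $\psi(z)=z/2$ for $z\le1$ and $\psi(z)=1-\frac1{2z}$ for $z\ge1$. This function is increasing, with $\psi(z)+\psi(1/z)=1$ and $\psi(z)\le z/2$. Since $\gamma\le1$, the formula $\phi_\gamma(C)=\psi(\gamma x(C))$ on proper sets defines an admissible function, and
\begin{equation}\label{eq:phi}
\phi_\gamma(C)\le\frac{\gamma x(C)}2,\qquad1-\phi_\gamma(C)\le\frac1{2\gamma x(C)}.
\end{equation}
The function $x\mapsto2x(1-\psi(\gamma x))$ equals $2x-\gamma x^2$ for $x\le1/\gamma$ and is constant afterwards, so it is concave. Its tangent at $\xi\in[x_\gamma,1/\gamma]$ is $A_0+A_1(2+2x)$, where $A_0=\gamma\xi^2+2\gamma\xi-2\ge\gamma$ and $A_1=1-\gamma\xi\ge0$.

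Multiply the tangent bound at $x=x_t$ by $(1-p_t)/2$. With \eqref{eq:half} and \eqref{eq:excess}, this gives $e_t\le A_0(1-s_t)+A_1$ on $W$. Outside $W$ we have $e_t\le\gamma s_t\le A_0s_t$. So $\QFA_{\phi_\gamma}$ has ratio at most $1+A_0+A_1\eta$. This equals $G_\gamma(\eta)$ when $\xi$ is the point of $[x_\gamma,1/\gamma]$ nearest to $\eta/2-1$.

For the converse, take a rational $x>0$, and equal-weight agents with a set $C$ such that $x(C)=x$. Put $p=\frac x{1+x}$ and take $\phi$ from Theorem~\ref{thm:dom}. Given $\eta\in[0,2+2x]$, let $z=\eta+(2-\eta(1-p))/p\ge\eta$, and let the advice be $0$. Agents in $\bar C$ have half of their labels at $0$ and half at $\eta$. Agents in $C$ have a fraction $\frac12+\varepsilon$ at $z$ and the rest at $\eta$.

For small $\varepsilon>0$ the unique optimum is $\eta$. As $\varepsilon\to0$, we have $\OPT\to1$, so the error tends to $\eta$. The output of $\QFA_\phi$ is $z$ with probability $\phi(C)$ and $0$ otherwise. Hence $g(\eta)\ge1+(1-\phi(C))\eta p+\phi(C)(z-\eta)(1-p)$. With $\lambda=2\phi(C)/x$, this reads
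\begin{equation}\label{eq:line}
g(\eta)\ge1+\frac{\eta x}{1+x}+\lambda\Big(1-\frac\eta{\theta(x)}\Big)\qquad\text{for all }\eta\in[0,2+2x].
\end{equation}
Setting $\eta=0$ shows $\lambda\le\gamma$. By compactness and continuity, every real $x>0$ has some $\lambda\in[0,\gamma]$ satisfying~\eqref{eq:line}.

When $\lambda=\gamma$, the right side is the line through $(0,1+\gamma)$ and $(2+2x,\,1+2x-\gamma x^2)$. For $x=x_\gamma$ this is the first piece of $G_\gamma$. If $\eta\ge\theta(x)$, the coefficient of $\lambda$ is nonpositive, so we may replace $\lambda$ by $\gamma$. Taking $x=x_\gamma$, and then $\eta=2+2x$ for $x\in[x_\gamma,1/\gamma]$, proves (a) up to $\eta=2+2/\gamma$. Monotonicity of $g$ gives the rest.

For (b), choose $\gamma'<\gamma$ with $\theta(x_{\gamma'})=\eta$, and take $x=x_{\gamma'}$. The coefficient of $\lambda$ vanishes, so we may replace $\lambda$ by $\gamma'$.

For (c), take $x=x_\gamma$. At $\eta=2+2x$, \eqref{eq:line} and $g\le G_\gamma$ give $2x-\lambda x^2\le2x-\gamma x^2$, so $\lambda=\gamma$. Thus $g\ge G_\gamma$ on the entire first piece, and (a) covers the others.
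\end{proof}

\section{A bounded number of labels per agent}\label{sec:finite}

The term $16/(m\delta)$ in~\eqref{eq:lb} leaves a little room for burning money. We now show that a mechanism can use it.

\begin{theorem}\label{thm:finite}
Let $\Y=\R$ and fix $\gamma\in(0,1]$. Let $\beta_m$ be the infimum robustness of strategyproof, $1+\gamma$ consistent mechanisms for any number of agents with $m$ labels each. As $m\to\infty$ through odd integers, $\beta_m=1+1/\gamma-\Theta(1/\sqrt m)$. For universally strategyproof mechanisms, the infimum is at least $1+1/\gamma-O(1/m)$.
\end{theorem}

\paragraph{Description of the mechanism.} Since $m$ is odd, medians are unique and $\frac1m\le|R_i'|\le1$ almost everywhere. Let $\sigma=\frac1{4\sqrt m}$ and $L=20m^2$. We first define a \emph{pair procedure} for a buyer $i$ with median $b$ and a partner with median $z$. It starts from a fair coin between $b$ and $z$. The buyer then shifts probability towards $b$, and pays with a small chance of a very distant output.

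Let $I$ be the interval between $b$ and $z$, and $D$ its length. If $D=0$, return $b$. Otherwise, for a $1$-Lipschitz function $\rho$, define the price
\[\pi_\rho(b,D)=\frac1L\int_{mD}^{mDe^L}\frac{\rho(b+r)-\rho(b)}{r^2}\,dr\in[-1,1].\]
We have $R_i(b+r)-R_i(b)\ge\max\{r/m,\ r-2R_i(b)\}$ for $r>0$. So the buyer's price $\pi=\pi_{R_i}(b,D)$ satisfies
\begin{equation}\label{eq:price}
\pi\ge\max\Big\{\frac1m,\ 1-\frac{2R_i(b)}{mD}\Big\}.
\end{equation}
Set
\[f(t)=\min\Big\{\sigma,\frac{|R_i'(t)|}{4\pi}\Big\},\qquad B=2\int_If(t)^2\,dt\le\frac D{8m}.\]
The function $f$ is nondecreasing as $t$ moves from $b$ to $z$. So there is a lottery on $I$ that is on $z$'s side of $t\in I$ with probability $\frac12-f(t)$. It has an atom of mass at least $\frac12$ at $b$. From this atom, move density $B/(Lr^2)$ to $b+r$ for $r\in[mD,mDe^L]$. The mass moved is less than $\frac12$. The procedure returns the resulting lottery $Y$, which satisfies
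\begin{equation}\label{eq:pair}
\E\rho(Y)=\frac{\rho(b)+\rho(z)}2-\int_b^zf(t)\rho'(t)\,dt+B\,\pi_\rho(b,D).
\end{equation}

With probability $\gamma/2$, our mechanism runs this procedure with a buyer and a partner drawn independently and uniformly. Otherwise it runs $\QFA_\phi$ with
\[\phi(C)=\frac{\phi_\gamma(C)-\gamma w(C)/2}{1-\gamma/2}.\]
As a function of $p=w(C)$, $\phi_\gamma$ has derivative $\frac\gamma{2(1-p)^2}$ or $\frac1{2\gamma p^2}$, which is at least $\gamma/2$. So $\phi$ is nondecreasing, and it inherits the other admissibility conditions from $\phi_\gamma$.

\paragraph{The analysis of the mechanism.} Strategyproofness follows from the next lemma, proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:pair}
The pair procedure is strategyproof.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For the lower bound, let $p\to\frac1{1+\gamma}$ in~\eqref{eq:lb}. This gives $\beta\ge1+1/\gamma-O(\delta+\frac1{m\delta})$, and we take $\delta=\Theta(1/\sqrt m)$. If the mechanism is universally strategyproof, almost every realization is exact on the all-zero and all-one instances. This is all that the proof of Lemma~\ref{lem:det} needs to show that its output is the same on every $S(u,v)$. Then~\eqref{eq:lb} holds without the term $16/(m\delta)$, and we take $\delta=1/m$.

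For the upper bound, consider an idealized procedure that moves no mass far away and uses $f_i(t)=\min\{\sigma,|R_i'(t)|/4\}$ in place of $f$. We have $0\le f-f_i\le\sigma(1-\pi)$. By \eqref{eq:price} and \eqref{eq:pair}, idealizing changes the global risk by at most $2\sigma R_i(b_i)/m+D/(8m)$. The average of $R_i(b_i)$ is at most $\OPT$. The average of $D$ is at most $4\,\OPT$, because $|b_i-a^*|\le2R_i(a^*)$. So the change is at most $\OPT/m$, and it suffices to analyze the idealized mechanism.

Fix $t$, drop it from the notation, and let $v_i=|R_i'(t)|$. We may assume that $C=C_t$ is proper, since otherwise $e=0$. Summing over pairs gives
\[q=\phi_\gamma(C)+\frac\gamma2X,\qquad X=(1-p)\sum_{i\in C}w_if_i-p\sum_{i\in\bar C}w_if_i.\]
Suppose that $s\le\frac12$. Write $2s=p+\xi$, where $\xi=\sum_Cw_iv_i+\sum_{\bar C}w_i(1-v_i)\ge0$. Since $\sigma v_i\le f_i\le v_i/4$, we have $X\le\xi/4-\sigma p(1-p)$. With~\eqref{eq:phi}, this gives
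\[2q(1-p)\le\gamma p\big(1-\sigma(1-p)^2\big)+\gamma\xi/4\le\gamma\big(1-\sigma(1-p)^2\big)(p+\xi).\]
Using also $q\le1$,
\[\frac es\le\frac{2q(1-p)}{p+\xi}\le\min\Big\{\gamma-\gamma\sigma(1-p)^2,\ \frac{2(1-p)}p\Big\}\le\gamma-\frac{\gamma^3\sigma}{25}.\]
The last step uses the first term if $1-p\ge\gamma/5$, and the second otherwise.

If $s>\frac12$, write $2(1-s)=1-p+\xi$. Symmetrically, $\xi\ge0$ and $-X\le\xi/4-\sigma p(1-p)$. Splitting at $p=1/5$, we get
\[\frac e{1-s}\le\frac{2(1-q)p}{1-p+\xi}\le\min\Big\{\frac1\gamma-\gamma\sigma p^2,\ \frac{2p}{1-p}\Big\}\le\frac1\gamma-\frac{\gamma^3\sigma}{25}.\]
Let $\varepsilon=\frac{\gamma^3}{100\sqrt m}-\frac1m$. Integrating shows that the actual mechanism is $1+\gamma-\varepsilon$ consistent and $1+1/\gamma-\varepsilon$ robust. For large $m$ we have $\varepsilon=\Omega(1/\sqrt m)$.
\end{proof}

\appendix
\section{Missing proofs from Section~\ref{sec:error}}\label{app:A}

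We prove Theorem~\ref{thm:dom}. Fix the advice $0$ and a strategyproof mechanism that achieves $g$ for weights $w$.

\paragraph{The limit of large datasets.} Consider types with finite support in $\mathbb Z$ and rational probabilities. There are countably many profiles of such types, and each is an instance for $m=j!$ once $j$ is large. For each profile and each $z\in\mathbb Z$, robustness bounds $\E|Y-z|$ independently of $j$. Along a diagonal subsequence, all these numbers converge. We call the limit $d=(d(z))_z$ the \emph{outcome} of the profile. A type $\nu$ has risk $\ip\nu d=\sum_z\nu(z)d(z)$. Strategyproofness, Observation~\ref{obs} and the guarantee $g$ all pass to the limit.

The number $\frac12(1+d(k)-d(k+1))$ is the limit of $\int_k^{k+1}\Pr[Y>t]\,dt$. It lies in $[0,1]$ and is nonincreasing in $k$. Let $\varphi_k(C)$ be its value when $C$ has only the label $k+1$ and $\bar C$ has only the label $k$. Then $\varphi_k(\emptyset)=0$ and $\varphi_k([n])=1$.

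Fix a grid $Z=\{-N,\dots,N\}$. Call a type \emph{generic} if its support is exactly $Z$ and its median is unique. For $b\in Z^n$ and $z\in Z$, let $C^k=\{i:b_i>k\}$ and
\[d^b(z)=\sum_{-N\le k<z}\big(1-\varphi_k(C^k)\big)+\sum_{z\le k<N}\varphi_k(C^k).\]

\begin{lemma}\label{lem:medians}
The outcome of a profile of generic types with medians $b$ agrees with $d^b$ on $Z$.
\end{lemma}
\begin{proof}
Write $D=d-d^b$, restricted to $Z$.

\emph{Step 1: two groups with adjacent medians.} Let $C$ be proper. Let $\bar C$ share a type with unique median $k$, and $C$ a type with unique median $k+1$. These types are supported in $Z$ but need not be generic. Such a type is determined by its \emph{tail} $\omega$, the restriction to $Z\setminus\{k,k+1\}$, and by the slope of its risk on $(k,k+1)$. The slope is some $u>0$ for $\bar C$ and some $-v<0$ for $C$. A tail has mass below $\frac12$ on each side. So for a fixed tail, the possible slopes are the nonzero rationals of an interval with $0$ in its interior.

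Let $\hat Y$ be the projection of $Y$ onto $[k,k+1]$, and $q=\lim\E\hat Y-k$. Up to a constant, the risk of a type is $\tau_\omega$ plus its slope times $q$. Here $\tau_\omega$ is the limiting difference between the risks of $Y$ and $\hat Y$, and it depends on the evaluating type only through its tail. It is nonnegative, and it vanishes exactly when $\E|Y-\hat Y|\to0$.

If both groups have tail $\omega$, then \eqref{eq:icu} and \eqref{eq:icv} hold with $\tau=\tau_\omega$. Lemma~\ref{lem:burn} with $h\to0$, and its mirror image, show that $q$ is a constant $q_\omega$. Then $\tau_\omega$ is constant by \eqref{eq:icu} and \eqref{eq:icv}. It is zero because $\tau_\omega\le v$ for every $v$.

Now let $\bar C$ have tail $\omega$ and $C$ have tail $\omega'$. Either group can adopt the other's tail, so
\[\tau_\omega+uq\le uq_{\omega'},\qquad\tau_{\omega'}-vq\le-vq_\omega.\]
Hence $q_\omega\le q\le q_{\omega'}$. Exchanging the tails shows that all $q_\omega$ are equal, and the zero tail identifies their value as $\varphi_k(C)$. Thus $q=\varphi_k(C)$ and $\tau_\omega=0$, which gives $D=0$.

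\emph{Step 2: all medians in $\{k,k+1\}$.} We induct on the number of distinct types. If agents with the same median have the same type, use Step 1 or Observation~\ref{obs}(b). Otherwise let $A$ and $A'$ be the sets of agents holding two types $\mu\ne\mu'$ with the same median. If $A\cup A'$ shared any generic type $\nu$ with that median, the outcome would be $d^b$ by induction. So Observation~\ref{obs}(a) gives $\ip\nu D\ge0$. It also gives $\ip\mu D\le0$, since $A$ can report $\mu'$. The possible $\nu$ include all rational distributions on $Z$ near $\mu$, so $D=0$.

\emph{Step 3: the general case.} Let $l=\min_ib_i$ and $r=\max_ib_i\ge l+2$. We induct on $r-l$, and then on the number of agents with median $l$ or $r$. Take an agent $i$ with median $l$ and type $\mu$. Let $\chi(z)=1$ for $z\le l$ and $\chi(z)=-1$ for $z>l$. Moving $b_i$ to $l+1$ changes only $C^l$. So by induction, if $i$ has any generic type $\nu$ with median $l+1$, the outcome is $d^b+c\chi$ for a fixed constant $c$.

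Strategyproofness for $\nu$ gives $\ip\nu{D-c\chi}\ge0$. Such types $\nu$ approximate the uniform distribution on $\{y,z\}$ whenever $y\le l<z$. Together with the mirror argument at $r$, this yields
\begin{equation}\label{eq:pairs}
D(y)+D(z)\ge0\qquad\text{whenever }y\le l<z\text{ or }y<r\le z.
\end{equation}
This holds for every generic profile with medians $b$.

We claim that $\ip\mu D\le0$. Take a distribution $\nu^*$ with support $Z$ and mass exactly $\frac12$ on $\{z\le l\}$. Take generic types $\nu_j\to\nu^*$ with median $l$, and let $D_j$ be the value of $D$ when $i$ has type $\nu_j$. The $D_j$ are bounded by robustness, so we may assume $D_j\to D^*$, and $D^*$ satisfies~\eqref{eq:pairs}. The type $\nu_j$ can report median $l+1$, so $\ip{\nu_j}{D_j}\le c\ip{\nu_j}\chi\to0$. Thus
\[0\ge\ip{\nu^*}{D^*}=2\sum_{y\le l<z}\nu^*(y)\nu^*(z)\big(D^*(y)+D^*(z)\big).\]
Every term must vanish, so $D^*=c^*\chi$ for some $c^*$. Applying~\eqref{eq:pairs} to $r-1$ and $r$, which both exceed $l$, gives $c^*\le0$. The type $\mu$ can report $\nu_j$, so $\ip\mu D\le c^*\ip\mu\chi\le0$, as claimed. Symmetrically, $\ip{\mu'}D\le0$ for the type $\mu'$ of an agent with median $r$.

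Suppose that $D(y)<0$ for some $y<r$, and let $-\delta$ be the least such value. By~\eqref{eq:pairs}, $D\ge\delta$ on $\{z\ge r\}$, where $\mu'$ has more than half of its mass. Then $\ip{\mu'}D>0$, a contradiction. Symmetrically, $D(z)\ge0$ for all $z>l$. So $D\ge0$ on $Z$. Since $\mu$ has full support and $\ip\mu D\le0$, we conclude that $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
By Step 1, an agent outside $C$ has risk $\varphi_k(C)$ in the profile that defines this number. Strategyproofness then shows that $\varphi_k(C)$ is nondecreasing in $C$. Lemma~\ref{lem:medians}, with median $k$ on $\bar C$ and $k+2$ on $C$, shows that $\varphi_k(C)\ge\varphi_{k+1}(C)$. We can therefore define
\[\phi^+(C)=\lim_{k\to\infty}\varphi_k(C),\qquad\phi^-(C)=1-\lim_{k\to-\infty}\varphi_k(\bar C).\]
These satisfy $\phi^+(C)+\phi^-(\bar C)\le1$, so $\phi=(\phi^++\phi^-)/2$ is admissible.

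Take an instance $S$ with weights $w$, integer labels, advice $0$ and $\OPT>0$. Multiply its labels by a positive integer $J$, and choose a grid $Z$ containing them. Perturb each type by mixing in weight $\varepsilon$ of the label $0$ and weight $\varepsilon^2$ of the uniform distribution on $Z$. For small rational $\varepsilon$, far-side fractions above $\frac12$ stay above $\frac12$, and all others end up strictly below $\frac12$. So the perturbed types are generic with medians $Jb_i$, and the optimum is $Ja^*$.

Apply Lemma~\ref{lem:medians} and the guarantee $g$, let $\varepsilon\to0$, and divide by $J$. We find that the risk~\eqref{eq:risk} on $S$ is at most $g(\eta)\OPT$ when
\[q_t=\varphi_{\lfloor Jt\rfloor}(C_t)\quad(t>0),\qquad q_t=1-\varphi_{\lfloor Jt\rfloor}(\bar C_t)\quad(t<0).\]
Let $J\to\infty$. By dominated convergence, the bound holds with $q_t=\phi^+(C_t)$ for $t>0$ and $q_t=\phi^-(C_t)$ for $t<0$. The mirror image of $S$ gives the same bound with $\phi^+$ and $\phi^-$ exchanged. Since~\eqref{eq:risk} is affine in $q_t$, averaging the two proves the bound for $\QFA_\phi$.

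The mechanism $\QFA_\phi$ commutes with translation and positive scaling, so the bound holds for all rational labels and advice. Real labels and advice can be approximated by rational ones with the same order and the same ties. The risk, $\OPT$ and $\eta$ are continuous under such changes. Finally, $\QFA_\phi$ is exact when $\OPT=0$.
\end{proof}

\section{Missing proofs from Section~\ref{sec:finite}}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
If the buyer and the partner coincide, the procedure returns that agent's median. So assume they differ, and let $\rho$ be the true risk of the deviating agent. From the definition of the price,
\begin{equation}\label{eq:lip}
|\partial_D\pi_\rho|\le\frac2{LD}\qquad\text{and}\qquad|\partial_b\pi_\rho|\le\frac2{LD}\qquad\text{almost everywhere.}
\end{equation}

\emph{The buyer.} We may assume $D>0$, since otherwise truth yields the buyer's median. At the true median $b$, the last two terms of~\eqref{eq:pair} equal $\int_I(2\pi f^2-|\rho'|f)$. The procedure's $f$ minimizes this over all functions with values in $[0,\sigma]$.

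Let a misreport produce $b_1,I_1,D_1,f_1,B_1$, and put $\Delta=|b_1-b|$. Define $f_0$ on $I$ to equal $f_1$ on $I\cap I_1$ and $0$ elsewhere, and let $B_0=2\int_If_0^2$. It suffices to show that~\eqref{eq:pair} is no larger for $(b,f_0)$ than for $(b_1,f_1)$. We compare the three terms.

The first term is larger under the misreport by at least $\Delta/(2m)$. The second term is no smaller under the misreport, because on $I_1\setminus I$ moving from $z$ towards $b_1$ leads away from $b$. For the third, note that $0\le B_1-B_0\le\Delta/(8m)$, $B_0\le\min\{D,D_1\}/(8m)$ and $|D-D_1|\le\Delta$. By~\eqref{eq:lip},
\[B_0\pi_\rho(b,D)-B_1\pi_\rho(b_1,D_1)\le(B_1-B_0)+B_0\frac{4\Delta}{L\min\{D,D_1\}}\le\frac\Delta{8m}\Big(1+\frac4L\Big)\le\frac\Delta{2m}.\]
If $D_1=0$, both third terms are zero. In all cases the buyer does not gain.

\emph{The partner.} Its report matters only through $z$. The expression~\eqref{eq:pair} is continuous in $z$, and locally Lipschitz for $z\ne b$. Almost everywhere, its derivative is
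\[\Big(\frac12-f(z)\Big)\rho'(z)-\int_b^z(\partial_zf)\,\rho'\,dt+\pi_\rho\,\partial_zB+B\,\partial_z\pi_\rho.\]
The first term has absolute value at least $\frac1{4m}$. The function $f$ depends on $z$ only through the buyer's price, so \eqref{eq:price} and \eqref{eq:lip} give $|\partial_zf|\le2m\sigma/(LD)$. The absolute values of the other three terms therefore add up to at most
\[\frac{2m\sigma}L+\Big(2\sigma^2+\frac{8m\sigma^2}L\Big)+\frac1{4mL}\le\frac1{8m}+\frac{2\sqrt m}L<\frac1{4m}.\]
So the derivative has the sign of $\rho'(z)$, and the partner's risk is smallest when $z$ is its true median.
\end{proof}

\end{document}
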